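\documentclass[12pt]{article}
\usepackage[letterpaper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{Smaller isometric-universal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for sufficiently large $n$ there is a graph on at most $2.63^n$ vertices that contains every $n$-vertex graph as an isometric subgraph. This improves the bound $3^{n+O(\log^2 n)}$ of Esperet, Gavoille and Groenland. For graphs with $n\cdot 2^{o(\sqrt{\log n})}$ edges, and in particular for graphs of bounded degree, we show that $2^{o(n)}$ vertices suffice.

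Both proofs build labeling schemes that respect the triangle inequality. They start from a metric version of the mediating sets that Balogh, Garcia and Sales used to construct universal posets.
\end{abstract}

\section{Introduction}

Write $d_G(u,v)$ for the distance between $u$ and $v$ in a graph $G$, which is infinite if they lie in different components. A subgraph $G$ of a graph $H$ is \emph{isometric} if
\[
 d_G(u,v)=d_H(u,v)\qquad\text{for all } u,v\in V(G).
\]
A graph $H$ is \emph{isometric-universal} for a family of graphs if each member of the family is isomorphic to an isometric subgraph of $H$.

For induced subgraphs, the corresponding extremal problem is well understood. Moon~\cite{Moon} showed that the smallest graph containing all $n$-vertex graphs as induced subgraphs has between $2^{(n-1)/2}$ and $O(n2^{n/2})$ vertices. After an improvement by Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ}, Alon~\cite{Alon} proved that the lower bound is asymptotically exact. Much less is known when the universal object has to satisfy a global condition. For posets, where this condition is transitivity, the bound $2^n$ given by the Boolean lattice was lowered only recently, to $2^{2n/3+o(n)}$ by Bastide, Groenland and Nenadov~\cite{BGN} and then to $2^{n/2+o(n)}$ by Balogh, Garcia and Sales~\cite{BGS}.

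For isometric subgraphs, the global condition is the triangle inequality. Let $f(n)$ be the least number of vertices in an isometric-universal graph for the family of all $n$-vertex graphs. Winkler (see~\cite{EGG}) asked whether $f(n)$ is at most exponential in $n$, and Esperet, Gavoille and Groenland~\cite{EGG} proved that it is. This leaves the following problem.

\begin{quest}\label{question}
What is the exponential growth rate of $f(n)$? Are exponentially many vertices needed if only sparse graphs have to be embedded?
\end{quest}

Isometric subgraphs are induced, so $f(n)\ge 2^{(n-1)/2}$. The upper bound of~\cite{EGG} is $f(n)\le 3^{n+O(\log^2 n)}$, and to our knowledge it has not been improved (see also~\cite{BDG}). Its proof lists the vertices along a path of a depth-first search tree and labels each vertex by its distances to the earlier ones. Consecutive distances differ by $-1$, $0$ or $1$, which explains the base $3$. The same paper gives subexponential bounds for classes with small separators, such as planar graphs. That argument does not apply to expanders, and we are not aware of an earlier subexponential bound even for cubic graphs.

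Distance labeling schemes suggest that there is room for improvement. In such a scheme, the distance between two vertices has to be computable from their labels alone, so an isometric-universal graph on $2^k$ vertices yields labels of $k$ bits. Alstrup, Gavoille, Halvorsen and Petersen~\cite{AGHP} found labels of $(\log_2 3)n/2+o(n)$ bits for all graphs. Alstrup, Dahlgaard, Knudsen and Porat~\cite{ADKP} found labels of $o(n)$ bits for graphs with $n^{1+o(1)}$ edges, answering a question of Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR}. However, as pointed out in~\cite{EGG}, a distance labeling need not give an isometric-universal graph. The obstacle is that labels coming from different graphs can form a shortcut between two labels coming from the same graph.

Our first result lowers the base of the exponential.

\begin{thm}\label{thm:general}
We have $f(n)\le 3^{0.88n+o(n)}$. In particular, $f(n)\le 2.63^n$ for sufficiently large $n$.
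\end{thm}

Theorem~\ref{thm:general} does not determine the growth rate, and the first part of Question~\ref{question} remains open. Our second result answers the second part.

\begin{thm}\label{thm:sparse}
Let $\Delta=\Delta(n)\ge\log n$ be such that $\gamma:=\log\Delta/\sqrt{\log n}$ tends to $0$. Then the family of $n$-vertex graphs with at most $\Delta n$ edges has an isometric-universal graph with at most
\[
 2^{O(\gamma\log(1/\gamma)\,n)}=2^{o(n)}
\]
vertices.
\end{thm}

For graphs with $O(n)$ edges, the exponent is $O\big(n(\log\log n)^2/\sqrt{\log n}\big)$.

Our starting point is the compression used in~\cite{BGS}. There one chooses an auxiliary set $S$ whose elements store only their relations to $S$, and a comparison between two other elements is either checked directly or mediated by an element of $S$. In the metric setting, a set $S$ mediates every walk of labels that visits it. This principle is also behind the hierarchical labels of~\cite{EGG}. What is new here is the treatment of the walks that avoid $S$. For Theorem~\ref{thm:general}, we let the middle label of the walk act as the mediator, so that each vertex can discard its distances to far vertices. For Theorem~\ref{thm:sparse}, we choose $S$ by random sampling as in~\cite{BCE,ADKP}. A vertex then omits the distances that are realized through $S$, and other labels carry a justification for each relevant omission.

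\medskip
\noindent\textbf{Organization and notation.}
Section~\ref{sec:construction} contains two general constructions, and Section~\ref{sec:tools} collects the decomposition and counting lemmas. Theorems~\ref{thm:general} and~\ref{thm:sparse} are proved in Sections~\ref{sec:general} and~\ref{sec:sparse}, respectively.

Logarithms are to base $2$, and $n$ is sufficiently large throughout. All vectors have nonnegative integer entries. Two vectors are \emph{close} if they have the same length and differ by at most $1$ in every coordinate. Given a sequence $(s_1,\dots,s_m)$ of vertices of a connected graph $G$, the \emph{profile} of a vertex $x$ is
\[
 \pi(x)=\big(d_G(x,s_1),\dots,d_G(x,s_m)\big).
\]
Adjacent vertices have close profiles.

\section{A graph construction}\label{sec:construction}

In this section we reduce the construction of universal graphs to counting profiles. We will remove vertices from a graph while continuing to measure distances in the original graph, so we work with the following objects.

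A \emph{domain} is a pair $(G,W)$, where $G$ is a connected graph on at most $n$ vertices and $W$ is a nonempty set of vertices such that $G[W]$ is connected. A graph $H$ \emph{hosts} the domain $(G,W)$ if there is a map $\psi:W\to V(H)$ with the following properties:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:edges} If $x,y\in W$ are adjacent in $G$, then $\psi(x)$ and $\psi(y)$ are adjacent in $H$.
\item\label{H:walks} For all $u,v\in W$, every walk from $\psi(u)$ to $\psi(v)$ in $H$ has length at least $d_G(u,v)$.
\end{enumerate}
We call the vertices of $H$ \emph{labels}. When $W=V(G)$, these two properties say that $\psi$ is an isometric embedding, and we simply say that $H$ hosts $G$. If $H$ hosts every component of an $n$-vertex graph, then the disjoint union of $n$ copies of $H$ contains that graph isometrically. Hence it is enough to host connected graphs on at most $n$ vertices.

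The first construction is the metric counterpart of the one in~\cite[Section~2]{BGS}. It can also be seen as one step of the hierarchical construction in~\cite[Section~3]{EGG}.

\begin{prop}\label{prop:mediate}
Let $\cF$ be a finite set of vectors and let $K$ be a graph. There is a graph $H$ with at most $|\cF|\,(n|V(K)|+1)$ vertices that hosts every domain $(G,W)$ containing a set $S=\{s_1,\dots,s_m\}\subseteq W$ such that
\begin{enumerate}[label=(M\arabic*)]
\item the profile of every $x\in W$ with respect to $(s_1,\dots,s_m)$ lies in $\cF$;
\item $K$ hosts $(G,C)$ for the vertex set $C$ of every component of $G[W\setminus S]$.
\end{enumerate}
\end{prop}

\begin{proof}
The graph $H$ has two kinds of labels. A \emph{mediating} label is a vector of $\cF$ that has a zero coordinate. An \emph{ordinary} label is a triple $(\pi,j,a)\in\cF\times[n]\times V(K)$. Two distinct labels are adjacent if their vectors are close and, in the case that both are ordinary, their second entries are equal and their third entries are adjacent in $K$.

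Let $(G,W)$ and $S$ be as in the statement. Let $C_1,C_2,\dots$ be the components of $G[W\setminus S]$, and let $\psi_j$ show that $K$ hosts $(G,C_j)$. Set $\psi(x)=\pi(x)$ for $x\in S$, and $\psi(x)=(\pi(x),j,\psi_j(x))$ for $x\in C_j$. This map is injective and satisfies~\ref{H:edges}. To verify~\ref{H:walks}, consider a walk of length $k$ from $\psi(u)$ to $\psi(v)$.

\case{Case 1:} The label reached after $h$ steps is mediating, for some $0\le h\le k$.

Let $i$ be a zero coordinate of this label. Every step changes coordinate $i$ by at most $1$, so $d_G(u,s_i)\le h$ and $d_G(v,s_i)\le k-h$. Hence $d_G(u,v)\le k$.

\case{Case 2:} All labels of the walk are ordinary.

Their second entries are all equal to some $j$, so $u,v\in C_j$. Their third entries form a walk of length $k$ from $\psi_j(u)$ to $\psi_j(v)$ in $K$, and again $d_G(u,v)\le k$.
\end{proof}

In Case 1 the mediating label may occur anywhere on the walk, which is why $u$ and $v$ must know all their distances to $S$. If every label is mediating, then we may choose where to cut the walk. By cutting it in the middle, as one cuts a shortest path in a $2$-hop labeling~\cite{CHKZ}, we only ever use small distances. Given a sequence $(w_1,\dots,w_m)$ of vertices and a function $r:W\to\mathbb Z_{\ge0}$, define the \emph{truncated profile} of $x\in W$ by
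\[
 \pi^r(x)=\big(\min\{d_G(x,w_i),\,r(x)+1\}\big)_{i\in[m]}.
\]

\begin{prop}\label{prop:truncate}
Let $\cF$ be a finite set of vectors. There is a graph $H$ with at most $|\cF|$ vertices that hosts every domain $(G,W)$ for which there are a sequence $(w_1,\dots,w_m)$ listing all vertices of $W$, possibly with repetitions, and a function $r:W\to\mathbb Z_{\ge0}$ such that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:lip} $|r(x)-r(y)|\le1$ for every edge $xy$ of $G[W]$;
\item\label{T:cover} $d_G(u,v)\le r(u)+r(v)+1$ for all $u,v\in W$;
\item\label{T:family} $\pi^r(x)\in\cF$ for every $x\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
The labels are the vectors of $\cF$ that have a zero coordinate, and two distinct labels are adjacent if they are close. The zero coordinates of $\pi^r(x)$ are exactly the indices $i$ with $w_i=x$. Thus $\psi=\pi^r$ is an injective map to the set of labels, and~\ref{T:lip} implies~\ref{H:edges}.

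Suppose that some walk from $\psi(u)$ to $\psi(v)$ has length $k<d_G(u,v)$. By~\ref{T:cover} we have $k\le r(u)+r(v)$, so there is $0\le h\le k$ with $h\le r(u)$ and $k-h\le r(v)$. The label reached after $h$ steps has a zero coordinate $i$. Therefore
\[
 \min\{d_G(u,w_i),r(u)+1\}\le h
 \qquad\text{and}\qquad
 \min\{d_G(v,w_i),r(v)+1\}\le k-h.
\]
By the choice of $h$, both minima are attained by their first terms. This gives $d_G(u,v)\le k$, a contradiction.
\end{proof}

\section{Decomposition and counting lemmas}\label{sec:tools}

The first four lemmas of this section are standard, and we include their short proofs. The first one shows that a small mediating set is cheap. Its argument appears in~\cite{GKU,EGG}.

\begin{lemma}\label{lem:tour}
For $0<\alpha\le1$ there is a set $\cF_\alpha$ of at most $(n+1)^2(6e/\alpha)^{\alpha n}$ vectors with the following property. In a connected graph on at most $n$ vertices, every set $S$ of at most $\alpha n$ vertices can be ordered so that all profiles with respect to $S$ lie in $\cF_\alpha$.
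\end{lemma}

\begin{proof}
Doubling the edges of a spanning tree gives a walk of length less than $2n$ through all vertices. Order $S$ by first visits. In every profile, the absolute differences between consecutive entries then sum to at most $2n$. A vector of length $m\ge1$ with this property is determined by its first entry and by the signs and absolute values of these differences. For $m\le\alpha n$, this gives at most
\[
 n\,2^m\binom{2n+m}{m}\le n\Big(\frac{6en}{m}\Big)^m\le n\Big(\frac{6e}{\alpha}\Big)^{\alpha n}
\]
profiles. It remains to sum over $m$ and to add the empty vector.
\end{proof}

From now on, let $D=\lceil4\log^2n\rceil$ and $q=\lceil\sqrt n\rceil$. The next lemma is proved by ball growing~\cite{Awerbuch}.

\begin{lemma}\label{lem:balls}
Every graph $G$ on at most $n$ vertices has a set $S$ of at most $n/\log n$ vertices such that every component of $G-S$ has diameter at most $D$.
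\end{lemma}

\begin{proof}
Let $\varepsilon=1/\log n$. Choose a vertex, and let $B_j$ be the ball of radius $j$ around it. Take the least $j\ge0$ with $|B_{j+1}|\le(1+\varepsilon)|B_j|$. Then $(1+\varepsilon)^j\le n$, so $j\le2\log^2n$. Put $B_{j+1}\setminus B_j$ into $S$, delete $B_{j+1}$, and repeat in the remaining graph. The chosen balls $B_j$ are the components of $G-S$, and each of them contributes at most $\varepsilon|B_j|$ vertices to $S$.
\end{proof}

\begin{lemma}\label{lem:dfs}
For every domain $(G,W)$, there are a rooted spanning tree $T$ of $G[W]$ and a set $P\subseteq W$ such that
\begin{enumerate}[label=(\roman*)]
\item $P$ contains all ancestors of its elements;
\item at most $\sqrt n$ vertices of $P$ have no child in $P$;
\item every component of $G[W\setminus P]$ has fewer than $q$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a depth-first search tree, and let $P$ consist of the vertices with at least $q$ descendants, where a vertex counts as its own descendant. Then (i) is clear. The vertices in (ii) have pairwise disjoint sets of descendants, which proves (ii). Every edge of $G[W]$ joins a vertex to one of its ancestors. Hence the components of $G[W\setminus P]$ have the same vertex sets as those of $T-P$, and (iii) follows.
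\end{proof}

We will also cut trees into small pieces, as in~\cite{AGHP}.

\begin{lemma}\label{lem:pieces}
Let $b\ge1$ be an integer. The edges of a rooted tree on at most $n$ vertices can be partitioned into at most $n/b+1$ subtrees, each with at most $2b$ edges.
\end{lemma}

\begin{proof}
As long as at least $b$ edges remain, take a deepest vertex $x$ with at least $b$ edges below it. A branch at $x$, consisting of the edge to a child and all edges below that child, has at most $b$ edges. So some union of branches at $x$ has between $b$ and $2b$ edges. Make this union a piece and remove it, keeping $x$. The edges left at the end, if any, form the last piece.
\end{proof}

The last lemma is the source of the saving over the base $3$. Define
\[
 \theta_0=\tfrac54,\qquad\theta_1=1,\qquad\theta_j=\tfrac45\ \text{ for } j\ge2,\qquad\text{and}\qquad\mu=2.58.
\]

\begin{lemma}\label{lem:walks}
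For every $\ell\ge1$, we have $\sum\theta_{a_1}\cdots\theta_{a_\ell}\le(D+2)\mu^\ell$, where the sum is over all sequences $(a_1,\dots,a_\ell)\in\{0,\dots,D+1\}^\ell$ whose consecutive entries differ by at most $1$.
\end{lemma}

\begin{proof}
For $i,j\in\{0,\dots,D+1\}$, let $M_{ij}=\sqrt{\theta_i\theta_j}$ and $A_{ij}=\theta_i$ if $|i-j|\le1$, and let $M_{ij}=A_{ij}=0$ otherwise. The matrix $M$ is symmetric, and it is similar to $A$ via the diagonal matrix with entries $\sqrt{\theta_i}$. Define a positive vector $z$ by $z_0=0.94$ and $z_j=0.64^{j-1}$ for $j\ge1$. The inequalities
\[
 \tfrac54(0.94+1)\le0.94\mu,\qquad 0.94+1+0.64\le\mu,\qquad \tfrac45\Big(\frac1{0.64}+1+0.64\Big)\le\mu
\]
show that $Az\le\mu z$ coordinatewise. Since $A$ is nonnegative, its spectral radius is at most $\mu$, and hence so is the operator norm of $M$. With $y=(\sqrt{\theta_j})_j$, the sum in the statement equals
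\[
 y^{\mathsf T}M^{\ell-1}y\le\mu^{\ell-1}\|y\|^2\le(D+2)\mu^\ell.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

In this section we combine the two constructions. Call a domain $(G,W)$ \emph{bounded} if $d_G(u,v)\le D$ for all $u,v\in W$. For each bounded domain, fix a tree $T$ and a set $P$ as in Lemma~\ref{lem:dfs}. We call the domain \emph{shallow} if $|P|\le0.88n$, and \emph{deep} otherwise. In a shallow domain, $P$ is a good mediating set. In a deep domain, most vertices lie on a few long paths, and this makes truncation effective.

\begin{claim}\label{claim:shallow}
There is a graph with at most $3^{0.88n+o(n)}$ vertices that hosts all shallow domains.
\end{claim}

\begin{proof}
We first host all domains $(G,C)$ with $|C|<q$. Apply Proposition~\ref{prop:mediate} with $S=C$, with $K$ the graph without vertices, and with $\cF$ the set of vectors of length at most $q$ and entries at most $q$. This gives a host $K_0$ with at most $(q+1)^{q+1}=2^{o(n)}$ vertices.

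Now let $(G,W)$ be shallow. By Lemma~\ref{lem:dfs}(ii), the set $P$ can be partitioned into at most $\sqrt n$ paths of $T$. List these paths one after another. The profile of any $x\in W$ with respect to this list has length at most $0.88n$ and entries at most $D$. Moreover, its consecutive entries differ by at most $1$, except in at most $\sqrt n$ places. The number of such vectors is at most
\[
 n\,(n+1)^{\sqrt n}(D+1)^{\sqrt n+1}\,3^{0.88n}=3^{0.88n+o(n)}.
\]
By Lemma~\ref{lem:dfs}(iii), the claim follows from Proposition~\ref{prop:mediate} with $S=P$ and $K=K_0$.
\end{proof}

We next prepare the application of Proposition~\ref{prop:truncate}. Let $(G,W)$ be deep. Let $P'$ be $P$ without the root of $T$, and put $p=|P'|>0.88n-1$. For $x\in W$ and an integer $j$, let
\[
 B_j(x)=\{w\in P':d_G(x,w)\le j\}.
\]
Define $r(x)$ to be the least integer $r\ge0$ such that
\begin{equation}\label{eq:radius}
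 |B_r(x)|+|B_{r+1}(x)|>p.
\end{equation}
Since $B_D(x)=P'$, we have $r(x)\le D$.

\begin{claim}\label{claim:radius}
The function $r$ satisfies~\ref{T:lip} and~\ref{T:cover}. Moreover, for every $x\in W$,
\begin{equation}\label{eq:balance}
 |B_{r(x)-1}(x)|\le p-|B_{r(x)}(x)|.
\end{equation}
\end{claim}

\begin{proof}
If $x$ and $y$ are adjacent, then $B_j(x)\subseteq B_{j+1}(y)$ for all $j$. Hence $r(y)\le r(x)+1$, and~\ref{T:lip} follows by symmetry. Adding the inequalities~\eqref{eq:radius} for two vertices $u$ and $v$ gives
\[
 \big(|B_{r(u)}(u)|+|B_{r(v)+1}(v)|\big)+\big(|B_{r(u)+1}(u)|+|B_{r(v)}(v)|\big)>2p.
\]
One of the two brackets exceeds $p$, so the two subsets of $P'$ appearing in it intersect. This proves~\ref{T:cover}. Finally, \eqref{eq:balance} follows from the minimality of $r(x)$ if $r(x)\ge1$, and from $B_{-1}(x)=\emptyset$ if $r(x)=0$.
\end{proof}

It remains to list the vertices of $W$. The tree $T$ is too expensive to describe, so we only keep track of its small pieces. Apply Lemma~\ref{lem:pieces} to $T$ with $b=\lceil\sqrt{\log n}\rceil$, and root each piece at its highest vertex. Every vertex other than the root of $T$ is a non-root vertex of exactly one piece, namely the one containing the edge to its parent. In each piece, \emph{mark} the non-root vertices that belong to $P$.

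The \emph{type} of a piece is its isomorphism class as a marked rooted tree. There are at most $(2b+1)(4b+2)^{2b}=n^{o(1)}$ types. Fix, once and for all, an order of the types and an order of the vertices in a representative of each type. List the pieces according to their types, and list the vertices of each piece in the order of its representative. The result is a sequence $(w_1,\dots,w_m)$ in which every vertex of $W$ appears.

The \emph{template} of $(G,W)$ records the number of pieces of each type. The number of templates is at most
\begin{equation}\label{eq:templates}
 (n+1)^{n^{o(1)}}=2^{o(n)}.
\end{equation}
The template determines a marked rooted forest $\Phi$ on the set of positions $[m]$, namely the disjoint union of the pieces. This forest has the following properties:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:edges} If $ij$ is an edge of $\Phi$, then $w_i$ and $w_j$ are adjacent in $G$.
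\item\label{F:count} There are at most $n/b+1$ roots. The marked positions correspond bijectively to the $p$ vertices of $P'$. At most $n-p$ positions are neither roots nor marked.
\item\label{F:paths} The marked positions can be partitioned into $t\le\sqrt n+n/b+1$ paths of $\Phi$.
\end{enumerate}
Only~\ref{F:paths} needs an argument. Suppose that a marked position $i$ has no marked child. Then either $w_i$ has no child in $P$, or the edge to such a child lies in another piece, whose root is $w_i$. So there are at most $\sqrt n+n/b+1$ such positions. They are the leaves of the rooted forest induced by the marked positions, and a rooted forest with $t$ leaves can be partitioned into $t$ paths.

\begin{claim}\label{claim:deep}
There is a graph with at most $3^{0.88n+o(n)}$ vertices that hosts all deep domains.
\end{claim}

\begin{proof}
By Proposition~\ref{prop:truncate} and Claim~\ref{claim:radius}, it is enough to count the truncated profiles $\pi^r(x)$ that arise from deep domains. By~\eqref{eq:templates} and the bound $r(x)\le D$, we may fix the template and the value of $r(x)$ at the cost of a factor $2^{o(n)}$. The truncated profile is then determined by the vector $a\in\{0,\dots,D+1\}^m$ given by
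\[
 a_i=\max\{r(x)+1-d_G(x,w_i),\,0\}.
\]
Call a vector in $\{0,\dots,D+1\}^m$ \emph{admissible} if its entries differ by at most $1$ along every edge of $\Phi$. By~\ref{F:edges}, the vector $a$ is admissible.

Define the \emph{weight} of a vector $a$ to be the product of $\theta_{a_i}$ over all marked positions $i$. For the vector coming from $x$, exactly $|B_{r(x)-1}(x)|$ marked positions have $a_i\ge2$, and exactly $p-|B_{r(x)}(x)|$ have $a_i=0$. By~\eqref{eq:balance}, its weight is at least $1$. Hence the number of vectors that arise is at most the total weight of all admissible vectors.

To bound this total, we first choose the entries at the roots, in at most $(D+2)^{n/b+1}$ ways. Next we choose the entries at the marked positions, keeping only the constraints along the $t$ paths from~\ref{F:paths}. By Lemma~\ref{lem:walks}, these choices have total weight at most $(D+2)^t\mu^p$. Finally, we choose the remaining entries from the top down, with at most $3$ options each. By~\ref{F:count}, the total weight is at most
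\[
 (D+2)^{n/b+1+t}\,\mu^p\,3^{n-p}\le2^{o(n)}\big(\mu^{0.88}\,3^{0.12}\big)^n.
\]
Here we used $\log(D+2)=O(\log\log n)$, together with $\mu<3$ and $p>0.88n-1$. Since $0.88\ln\mu<0.8341$ and $0.76\ln3>0.8349$, we have $\mu^{0.88}\,3^{0.12}<3^{0.88}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $K$ be the disjoint union of the graphs from Claims~\ref{claim:shallow} and~\ref{claim:deep}. Then $K$ hosts all bounded domains. Given a connected graph $G$ on at most $n$ vertices, take the set $S$ from Lemma~\ref{lem:balls}. Every component of $G-S$ gives a bounded domain. By Lemma~\ref{lem:tour}, we can order $S$ so that all profiles lie in $\cF_{1/\log n}$, which has size $2^{o(n)}$. Proposition~\ref{prop:mediate} now gives a single graph that hosts every such $G$. Taking $n$ disjoint copies of it, we obtain
\[
 f(n)\le n\,|\cF_{1/\log n}|\,\big(n|V(K)|+1\big)\le3^{0.88n+o(n)}.
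\]
The second statement holds because $3^{0.88}<2.6296$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

In a sparse graph, a small random set meets a shortest path between almost every two vertices. For a distance labeling, it is then enough to store the distances to this set and a short list of exceptional distances~\cite{BCE,ADKP}. For us this is not enough. Along a walk of labels, an exceptional vertex may disappear from the lists for a reason that is valid only in some other graph. We will record this reason in a \emph{note}, and pass the note along the walk until it can be checked in the right graph.

We begin by fixing the parameters. Let $L=\sqrt{\log n}$, so that $\Delta=2^{\gamma L}$ and $\gamma\ge1/L$. Put
\[
 \rho=\lceil1/\gamma\rceil,\qquad\sigma=100\gamma,\qquad\ell=\lfloor L/(4\gamma)\rfloor.
\]
For large $n$, we have $\gamma<1/404$, $\Delta^{2\ell}\le\sqrt n$ and $\sigma\ell\ge20L$.

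Let $G$ be a connected graph with at most $n$ vertices and at most $\Delta n$ edges. Write $I(x,w)$ for the set of vertices that lie on some shortest path between $x$ and $w$, including $x$ and $w$. Given a set $S_0\subseteq V(G)$, call an ordered pair $(x,w)$ \emph{free} if $I(x,w)\cap S_0=\emptyset$.

\begin{claim}\label{claim:sample}
There is a set $S_0$ of at most $403\gamma n$ vertices such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:degree} every vertex outside $S_0$ has degree at most $\Delta^2$;
\item\label{S:net} every vertex is at distance at most $\rho$ from $S_0$;
\item\label{S:interval} $|I(x,w)|\le\Delta^2$ for every free pair $(x,w)$;
\item\label{S:few} there are at most $n^22^{-20L}$ free pairs.
\end{enumerate}
\end{claim}

\begin{proof}
We take the union of three sets. The first consists of the vertices of degree greater than $\Delta^2$, and has size at most $2n/\Delta\le\gamma n$. For the second, fix a vertex and group all vertices by their distance to it modulo $\rho$. A smallest of these $\rho$ groups, together with the fixed vertex, has size at most $\gamma n+1$ and ensures~\ref{S:net}.

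The third set $R$ contains each vertex independently with probability $\sigma$. By Markov's inequality, each of the following events has probability at least $3/4$:
\begin{itemize}
\item $|R|\le4\sigma n$;
\item at most $4n^2e^{-\sigma\ell}$ pairs $(x,w)$ satisfy both $d_G(x,w)\ge\ell$ and $I(x,w)\cap R=\emptyset$.
\end{itemize}
The probability that $R$ misses some set $I(x,w)$ with at least $\log^2n$ vertices is at most $n^2e^{-\sigma\log^2n}=o(1)$. Fix $R$ for which the two events hold and no such set is missed. Since $\log^2n\le\Delta^2$, this gives~\ref{S:interval}.

A free pair at distance less than $\ell$ is joined by a path of length less than $\ell$ whose vertices all have degree at most $\Delta^2$. So there are at most $n\Delta^{2\ell}\le n^{3/2}$ such pairs. The total number of free pairs is therefore at most $n^{3/2}+4n^2e^{-20L}\le n^22^{-20L}$.
\end{proof}

Fix such a set $S_0$. For a vertex $w$, let $T_w$ be the set of all $x$ such that $(x,w)$ is free. Note that $T_w$ is disjoint from $S_0$, and that $w\in T_w$ if $w\notin S_0$. An \emph{exit} of $w$ is a vertex $z\notin T_w$ that has a neighbor in $T_w$. For each exit $z$, choose a \emph{witness}
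\[
 s(z,w)\in I(z,w)\cap S_0.
\]
A step of a walk from $x$ to $y$ is \emph{idle} for $w$ if $d_G(y,w)\ge d_G(x,w)$. For $x\in T_w$ and $0\le\tau\le2\rho$, let $Z_\tau(x,w)$ be the set of exits $z$ of $w$ such that some walk in $G[T_w]$ goes from a neighbor of $z$ to $x$ with at most $\tau$ idle steps. The \emph{load} of $x$ is
\[
 \sum_{w:\;x\in T_w}\big(1+|Z_{2\rho}(x,w)|\big).
\]

\begin{claim}\label{claim:load}
At most $\gamma n$ vertices have load greater than $n2^{-2L}$.
\end{claim}

\begin{proof}
Fix a free pair $(y,w)$. Let $N_\tau$ be the number of vertices that can be reached from $y$ by a walk in $G[T_w]$ with at most $\tau$ idle steps. A walk that starts at $y'\in T_w$ and has no idle step stays in $I(y',w)$. Hence~\ref{S:degree} and~\ref{S:interval} give
\[
 N_0\le\Delta^2\qquad\text{and}\qquad N_{\tau+1}\le N_\tau(1+\Delta^2)\Delta^2\le\Delta^5N_\tau.
\]
At most $\Delta^2$ exits are adjacent to $y$. So the pair $(y,w)$ accounts for at most $\Delta^2N_{2\rho}\le\Delta^{10\rho+4}\le2^{15L}$ triples $(z,x,w)$ with $z\in Z_{2\rho}(x,w)$. By~\ref{S:few}, the sum of all loads is at most
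\[
 n^22^{-20L}\big(1+2^{15L}\big)\le2n^22^{-5L}.
\]
Therefore at most $2n2^{-3L}\le\gamma n$ vertices have load greater than $n2^{-2L}$.
\end{proof}

Let $S$ consist of $S_0$ and the vertices from Claim~\ref{claim:load}, so that $|S|\le404\gamma n$. Free pairs, exits and witnesses still refer to $S_0$. Order $S$ as $(s_1,\dots,s_m)$ using Lemma~\ref{lem:tour}. By~\ref{S:net}, for every vertex $w$ we can choose $c(w)\in[m]$ with
\begin{equation}\label{eq:pointer}
 d_G(w,s_{c(w)})\le\rho.
\end{equation}
Identify $V(G)$ with $[N]$, where $N=|V(G)|$, in such a way that $c$ is nondecreasing. The \emph{template} of $G$ is the triple $X=(N,m,c)$.

For $x\in T_w$ and $0\le\tau\le2\rho$, define the set of notes
\[
 \Lambda_\tau(x,w)=\big\{\big(i,\,d_G(s_i,w)\big):\ s_i=s(z,w)\text{ for some }z\in Z_\tau(x,w)\big\}.
\]
The following properties are immediate from the definitions:
\begin{enumerate}[label=(N\arabic*)]
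\item\label{N:create} If $x\in T_w$ is adjacent to $z\notin T_w$, then $\Lambda_0(x,w)$ contains a note $(i,b)$ with $d_G(z,s_i)+b=d_G(z,w)$.
\item\label{N:pass} Let $x,y\in T_w$ be adjacent. If the step from $x$ to $y$ is not idle, then $\Lambda_\tau(x,w)\subseteq\Lambda_\tau(y,w)$. If it is idle and $\tau<2\rho$, then $\Lambda_\tau(x,w)\subseteq\Lambda_{\tau+1}(y,w)$.
\end{enumerate}

We can now define the labels. A vertex $x\in S$ receives the label $(X,\pi(x))$, where $\pi(x)$ is its profile with respect to $S$. The label of a vertex $x\notin S$ consists of $X$, $\pi(x)$ and a \emph{list}. For each $w$ with $x\in T_w$, the list contains the \emph{record}
\[
 \big(w,\ d_G(x,w),\ \Lambda_0(x,w),\dots,\Lambda_{2\rho}(x,w)\big).
\]
Distinct vertices of $G$ receive distinct labels. Indeed, a vertex of $S$ is identified by the zero in its profile, and any other vertex by its record with distance $0$.

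Make these choices for every connected graph with at most $n$ vertices and at most $\Delta n$ edges. Let $H$ be the graph whose vertices are all the labels that arise. Two labels are adjacent in $H$ if they are the labels of two adjacent vertices in at least one of these graphs.

\begin{claim}\label{claim:hosts}
The graph $H$ hosts every connected graph $G$ with at most $n$ vertices and at most $\Delta n$ edges.
\end{claim}

\begin{proof}
Property~\ref{H:edges} holds by construction. Let $\lambda_0,\dots,\lambda_k$ be a walk in $H$ from the label of $u$ to the label of $v$, where $u,v\in V(G)$. We have to show that $d_G(u,v)\le k$. Each edge of the walk comes from some graph, which need not be $G$. Still, all labels of the walk have the same template, and their profiles $\pi_0,\dots,\pi_k$ are consecutively close. Hence
\begin{equation}\label{eq:fromu}
 d_G(u,s_i)\le j+\pi_j(i)\qquad\text{for all }0\le j\le k\text{ and }i\in[m].
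\end{equation}
In the same way, $d_G(v,s_i)\le k-j+\pi_j(i)$. If some $\lambda_j$ has no list, then $\pi_j$ has a zero coordinate, and these two bounds give $d_G(u,v)\le k$. So we may assume that every $\lambda_j$ has a list.

Let $w\in[N]$ be the number that names $v$ in $G$. The label $\lambda_k$ has a record for $w$, with distance $0$. Let $h$ be the least index such that all of $\lambda_h,\dots,\lambda_k$ have a record for $w$, and let $a_h,\dots,a_k$ be the distances in these records. Looking at the graph from which the edge $\lambda_j\lambda_{j+1}$ comes, we see that $|a_j-a_{j+1}|\le1$. Moreover, the corresponding step in that graph is idle for $w$ exactly when $a_{j+1}\ge a_j$. Let $\tau$ be the number of indices $h\le j<k$ with $a_{j+1}\ge a_j$. Since $a_k=0$, we have
\begin{equation}\label{eq:slack}
 a_h\le k-h-\tau.
\end{equation}
There are three cases.

\case{Case A:} $h=0$.

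The label $\lambda_0$ comes from $G$, so $d_G(u,v)=a_0\le k$.

\case{Case B:} $\tau\ge2\rho$.

Let $i=c(w)$, which depends only on $w$ and the template. Applying~\eqref{eq:pointer} in a graph from which $\lambda_h$ comes gives $\pi_h(i)\le a_h+\rho$. Applying it in $G$ gives $d_G(s_i,v)\le\rho$. By~\eqref{eq:fromu} and~\eqref{eq:slack},
\[
 d_G(u,v)\le h+\pi_h(i)+\rho\le h+a_h+2\rho\le k.
\]

\case{Case C:} $h\ge1$ and $\tau<2\rho$.

The labels $\lambda_{h-1}$ and $\lambda_h$ belong to adjacent vertices $z$ and $x$ of some graph $G'$. Both labels have lists, and only the second has a record for $w$. Thus, in $G'$, we have $x\in T_w$ and $z\notin T_w$. By~\ref{N:create}, the set $\Lambda_0$ in the record of $\lambda_h$ for $w$ contains a note $(i,b)$ with
\[
 \pi_{h-1}(i)+b=d_{G'}(z,w)\le a_h+1.
\]
Now apply~\ref{N:pass} to the edges $\lambda_j\lambda_{j+1}$ for $j=h,\dots,k-1$ in turn, each in a graph from which it comes. Exactly $\tau<2\rho$ of these steps are idle, so the note $(i,b)$ belongs to the set $\Lambda_\tau$ in the record of $\lambda_k$ for $w$. But $\lambda_k$ is the label of $v$ in $G$, and so $b=d_G(s_i,v)$. By~\eqref{eq:fromu} and~\eqref{eq:slack},
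\[
 d_G(u,v)\le(h-1)+\pi_{h-1}(i)+b\le h+a_h\le k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Claim~\ref{claim:hosts}, the disjoint union of $n$ copies of $H$ is isometric-universal for the family, so it remains to count the labels. For given $N\le n$ and $m\le404\gamma n$, there are at most $\binom{n+m}{m}$ nondecreasing maps $c:[N]\to[m]$. Hence there are $2^{O(\gamma\log(1/\gamma)n)}$ templates. By Lemma~\ref{lem:tour}, the same bound holds for the number of profiles.

A vertex outside $S$ has load at most $n2^{-2L}$. Since $Z_\tau(x,w)\subseteq Z_{2\rho}(x,w)$ for all $\tau$, its list can be written with $O(\rho\log n)$ bits per unit of load. As $\rho\le2L$, this amounts to
\[
 O\big(n2^{-2L}L^3\big)\le\gamma n
\]
bits. Multiplying the three bounds gives $|V(H)|\le2^{O(\gamma\log(1/\gamma)n)}$, and the factor $n$ is absorbed.
\end{proof}

\section{Concluding remarks}

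The bounds on $f(n)$ now stand at $2^{(n-1)/2}\le f(n)\le2.63^n$ for large $n$. We do not expect the upper bound to be sharp, and a natural next target is $f(n)\le2^{n+o(n)}$.

Any improvement on the base $3$ has to avoid storing complete profiles. Esperet, Gavoille and Groenland~\cite{EGG} considered \emph{distance-vector labelings}, in which the label of a vertex determines its profile with respect to some ordering of all the vertices. They asked for the smallest $c$ such that labels of about $cn$ bits suffice, and proved that $c\ge1$. The following observation shows that $c\ge\log3$.

\begin{prop}
Suppose that the vertices of every connected $n$-vertex graph can be ordered so that all profiles lie in a fixed set $\cF$. Then $|\cF|\ge3^{\,n-O(\sqrt{n\log n})}$.
\end{prop}

\begin{proof}
Let $m=\lceil\sqrt{n\log n}\rceil$ and $N=n-2m-1$. Given a matrix $M\in\{1,2,3\}^{m\times N}$, build a graph on the vertices $z$, $x_i$, $y_i$ and $a_j$, where $i\in[m]$ and $j\in[N]$. It has all edges $za_j$, $zy_i$ and $x_iy_i$. In addition, join $a_j$ to $x_i$ if $M_{ij}=1$, and to $y_i$ if $M_{ij}=2$. Then the distance between $x_i$ and $a_j$ is $M_{ij}$. So $M$ is determined by the ordering and the profiles of $x_1,\dots,x_m$. This gives $n!\,|\cF|^m\ge3^{mN}$, and the bound follows.
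\end{proof}

For sparse graphs, two gaps remain. First, the lower bound for distance labels in~\cite{GPPR} shows that graphs of bounded degree require $2^{\Omega(\sqrt n)}$ vertices, which is far from Theorem~\ref{thm:sparse}. Second, distance labels of $o(n)$ bits exist for all graphs with $n^{1+o(1)}$ edges~\cite{ADKP}, whereas our notes become too expensive once $\log\Delta$ is of order $\sqrt{\log n}$. It would be interesting to know whether graphs with $n^{1+o(1)}$ edges have isometric-universal graphs on $2^{o(n)}$ vertices.

\end{document}
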